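\documentclass[preprintnumbers,amsmath,amssymb]{revtex4}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{The closeness of the Ablowitz-Ladik and Discrete Nonlinear Schr\"odinger lattices:\\ sharp rates and long times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Solutions of the Ablowitz-Ladik lattice and of the Discrete Nonlinear Schr\"odinger equation with nearby data of size $\e$ in $l^2$ are known to separate at most like $\e^3t$, which keeps them close for $t\ll\e^{-2}$. We show that the sharp rate is $\e^3t^{2/3}$, so that closeness in $l^2$, uniformly in the data, ends at $t\sim\e^{-3}$. We then prove that the two lattices remain close long after that time. For all $t\ll\e^{-6}$, and with no assumption of smoothness, localisation or spectral support, the solutions agree up to $o(\e)$ in $l^\infty$. To leading order they also have the same power spectrum and the same distribution of intensity on the ballistic scale. For each fixed initial profile they agree in $l^2$ as well. On the two-dimensional lattice the $l^\infty$ distance keeps the order $\e^3$ up to logarithmic factors, which gives closeness for exponentially long times.
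\end{abstract}
\maketitle

\section{Introduction}
The Discrete Nonlinear Schr\"odinger equation (DNLS)
\begin{equation}\label{DNLS}
i\dot\phi_n+\phi_{n+1}+\phi_{n-1}+\gamma|\phi_n|^2\phi_n=0,\quad n\in\mathbb Z,\quad\gamma>0,
\end{equation}
models light in waveguide arrays and condensates in optical lattices \cite{Kev}. It is not integrable. The Ablowitz-Ladik equation (AL)
\begin{equation}\label{AL}
i\dot\psi_n+(1+\mu|\psi_n|^2)(\psi_{n+1}+\psi_{n-1})=0,\quad n\in\mathbb Z,\quad\mu>0,
\end{equation}
has the same linear part, is integrable, and has explicit travelling solitons \cite{AL}. One would therefore like to know how much of the DNLS dynamics can be read off from the AL.

Hennig, Karachalios and Cuevas-Maraver \cite{HKC} gave an answer for general small data. Let $0<\e<1$ and assume that
\begin{equation}\label{H}
\|\phi(0)-\psi(0)\|_{l^2}\le C_0\e^3,\qquad \|\phi(0)\|_{l^2}\le C_1\e .
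\end{equation}
With $y=\phi-\psi$ and $\la t\ra=1+|t|$, they proved that
\begin{equation}\label{old}
\|y(t)\|_{l^\infty}\le\|y(t)\|_{l^2}\le C\e^3\la t\ra .
\end{equation}
(Their third hypothesis, on the deformed power of $\psi$, follows from \eqref{H}.) Since both solutions have size $\e$, this estimate has content for $t\ll\e^{-2}$. The later extensions to other nonlinearities \cite{HKC2} and to non-zero backgrounds \cite{Lytle,HKMM} also grow linearly in $t$.

Longer times have been reached for special data. The continuum limits of the AL \cite{KOVW} and of the DNLS \cite{Ouyang} cover $t=O(\e^{-4})$ when the spectrum is concentrated near the wave numbers $0$ and $\pi$. Slow solitons of the DNLS are stable for times of almost $\e^{-8}$ \cite{BF}.

Here we keep the full generality of \eqref{H} and ask: {\em for how long, and in which sense, do the solutions of the two lattices remain close?} Small solitons rule out global dispersive decay, and the dispersion relation $\omega(k)=2\cos k$ adds two further obstacles.
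\begin{itemize}
\item It has inflection points at $k=\pm\pi/2$. Waves disperse slowly there, and the DNLS nonlinearity acts already at $t\sim\e^{-3}$, whereas the symbol of the AL nonlinearity vanishes.
\item The waves $k$ and $\pi-k$ have the same group velocity, and any two such pairs are in exact resonance. The quartic normal form of the DNLS therefore has a singular divisor.
\end{itemize}
The first main result concerns the two metrics of \cite{HKC}.

\begin{theorem}\label{T1}
Assume \eqref{H}. There are constants $c,C>0$, depending only on $\gamma,\mu,C_0,C_1$, such that for all $t\ge0$
\begin{align}
\|y(t)\|_{l^2}&\le C\e^3\la t\ra^{2/3},\label{b2}\\
\|y(t)\|_{l^\infty}&\le C\min\{\e^3\la t\ra^{1/2},\ \e^2\la t\ra^{1/6}\}.\label{binf}
\end{align}
If in addition $\|\phi(0)\|_{l^1}\le C_1\e$, then
\begin{equation}\label{b1}
\|y(t)\|_{l^2}\le C\e^3\la t\ra^{1/6},\qquad 0\le t\le c\e^{-6}.
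\end{equation}
\end{theorem}

Proposition \ref{Popt} shows that \eqref{b2}, \eqref{b1} and the first bound in \eqref{binf} are sharp. In particular, $\|y\|_{l^2}$ can be comparable to $\e$ at $t\sim\e^{-3}$. The second bound in \eqref{binf} goes past this breakdown: it gives $\|y\|_{l^\infty}=o(\e)$ for all $t=o(\e^{-6})$. Note that solutions satisfying \eqref{H} can focus to an amplitude of order $\e$ at any prescribed time. The proof also shows that the breakdown in $l^2$ requires data whose shape changes with $\e$.

\begin{corollary}\label{Cor}
Fix any $u_0\in l^2$, and assume \eqref{H} with $\phi(0)=\e u_0$. If $T_\e=o(\e^{-6})$, then
$\sup_{0\le t\le T_\e}\|y(t)\|_{l^2}=o(\e)$ as $\e\to0$.
\end{corollary}

The $l^\infty$ metric says little about broad solutions such as solitons, whose amplitude is of order $\e^2$. The second main result applies to these as well. For a function $\chi$ on $\mathbb R$ and a Fourier multiplier $h(D)$, set
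\[
\mathcal W_t[u]=\sum_n\chi(n/t)\,\big(h(D)u(t)\big)_n\,\overline{u_n(t)} .
\]

\begin{theorem}\label{T2}
Assume \eqref{H}. Let $h$ be smooth and $2\pi$-periodic, and let $\chi$ be a Schwartz function or $\chi\equiv1$. There is a constant $C=C(\gamma,\mu,C_0,C_1,\chi,h)$ such that for all $t>0$
\begin{equation}\label{bW}
\big|\mathcal W_t[\phi]-\mathcal W_t[\psi]\big|\le C\e^2\,(\e^2+\e^6t)^{1/4}.
\end{equation}
\end{theorem}

The natural size of $\mathcal W_t$ is $\e^2$. The choice $\chi\equiv1$ compares the power spectra $|\hat\phi|^2$ and $|\hat\psi|^2$, and $h\equiv1$ compares the intensities $|\phi_n|^2$ and $|\psi_n|^2$ on the scale $n\sim t$. Thus, for every small datum and all $t\ll\e^{-6}$, the two lattices carry the power to the same places with the same wave numbers. The results extend to other lattices. Most notably, on $\mathbb Z^2$ we obtain $\|y(t)\|_{l^\infty}\le C\e^3\ln(2/\e)\sqrt{\ln(2+t)}$ for all $t\geq0$.

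All the estimates are proved by comparing each lattice with the common linear one, and several tools are borrowed. The linear estimates are of the kind found in \cite{SK,MP,IZ,KOVW}, and \eqref{b2} and \eqref{b1} follow from them by standard perturbation arguments. The work lies in the range $t\gg\e^{-3}$, where the solutions need not be close to linear ones in $l^2$. There we use time intervals whose length depends on the wave number, as in \cite{KT}, together with an induction on scales in the spirit of \cite{Dod}. Theorem \ref{T2} combines a normal form \cite{Sh} with a bilinear virial identity of the type introduced in \cite{PV}. The closest precedent is the work of Ifrim and Tataru \cite{IT}, who obtain dispersive bounds up to $t=\e^{-6}$ for cubic equations on the line with the Schr\"odinger dispersion relation. Neither of the two obstacles above occurs in that setting.

The paper is organised as follows. Section \ref{S2} collects the conservation laws and the linear estimates. Section \ref{S3} proves the nonlinear dispersive estimates, and Section \ref{S4} the closeness results. Section \ref{S5} treats higher dimensions and the saturable nonlinearity. Section \ref{S6} gives the examples showing sharpness, and Section \ref{S7} concludes.

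\section{Preliminaries}\label{S2}
We abbreviate $\|\cdot\|_{l^p}$ to $\|\cdot\|_p$, and write $(v,v')=\sum_nv_n\overline{v'_n}$. The notation $a\lesssim b$ means $a\le Cb$, with $C$ independent of $\e$, $t$, the data and the scale $\lambda$ introduced below. Our upper bounds are trivial when $\e$ is bounded below, so we take $\e$ small.

Let $\hat v(k)=\sum_nv_ne^{-ink}$. For $h(k)=\sum_j\hat h_je^{ijk}$, the operator $(h(D)v)_n=\sum_j\hat h_jv_{n+j}$ multiplies $\hat v$ by $h$. With $A=\omega(D)$, both lattices have the form
\begin{equation}\label{eq}
\dot u=iAu+iN(u),\qquad N(u)=\gamma|u|^2u\quad\text{or}\quad N(u)=\mu|u|^2Au .
\end{equation}
Throughout, $u$ stands for either $\phi$ or $\psi$. Both solutions are global in $l^2$ \cite{HKC}. The DNLS conserves $\|\phi\|_2$, and the AL conserves $P=\sum_n\ln(1+\mu|\psi_n|^2)$. Since $P\le\mu\|\psi\|_2^2\le e^P-1$, the assumption \eqref{H} gives
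\begin{equation}\label{mass}
\|u(t)\|_2\lesssim\e,\qquad \|u(t)\|_2^2=\|u(0)\|_2^2+O(\e^4),\qquad t\ge0 .
\end{equation}
Consequently,
\begin{equation}\label{Nb}
\|N(u)\|_1\lesssim\e^2\|u\|_\infty,\qquad\|N(u)\|_2\lesssim\|u\|_6^3\lesssim\e\|u\|_\infty^2 .
\end{equation}

Fix a smooth even function $0\le\theta\le1$ which equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. For $0<\lambda\le1/2$, we separate the inflection points from the rest of the band by
\[
P_\lambda^\pm=\theta\Big(\frac{D\mp\pi/2}{\lambda}\Big),\qquad P_\lambda=P_\lambda^++P_\lambda^-,\qquad Q_\lambda=1-P_\lambda .
\]
The convolution kernels of these operators are bounded in $l^1$ uniformly in $\lambda$, and $\|P_\lambda v\|_\infty\lesssim\lambda^{1/2}\|v\|_2$.

\begin{lemma}\label{Llin}
The linear flow satisfies
\begin{gather}
\|e^{itA}v\|_\infty\lesssim\la t\ra^{-1/3}\|v\|_1,\qquad
\|e^{itA}Q_\lambda v\|_\infty\lesssim(\lambda|t|)^{-1/2}\|v\|_1,\qquad
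\|e^{itA}v\|_6\lesssim\la t\ra^{-5/18}\|v\|_1,\label{disp}\\
\|e^{itA}v\|_{L^6(\mathbb R)l^\infty}\lesssim\|v\|_2,\qquad
\|e^{itA}Q_\lambda v\|_{L^4(\mathbb R)l^\infty}\lesssim\lambda^{-1/4}\|v\|_2 .\label{str}
\end{gather}
\end{lemma}
\noindent{\bf Proof:} Van der Corput's lemma \cite{Stein} states that if $|S^{(m)}|\ge a$ on an interval, with $m\ge2$, then $|\int e^{iS}b|\le C_ma^{-1/m}(\sup|b|+\int|b'|)$. Apply it to $S=nk+t\omega(k)$. We have $|\omega''|+|\omega'''|\ge2$ everywhere, and $|\omega''|\gtrsim\lambda$ on the support of the symbol of $Q_\lambda$. This gives the first two bounds in \eqref{disp}. The $TT^*$ argument and the Hardy-Littlewood-Sobolev inequality then give \eqref{str}.

For the third bound, let $t$ be large and $\lambda_*=t^{-1/3}$. The kernel of $e^{itA}P_{\lambda_*}$ has $l^6$ norm $O(\lambda_*^{5/6})$. The part of the kernel of $e^{itA}$ at a dyadic distance $\lambda\ge\lambda_*$ from $\pm\pi/2$ has $l^2$ norm $O(\lambda^{1/2})$ and $l^\infty$ norm $O((\lambda t)^{-1/2})$. Its $l^6$ norm is therefore $O(\lambda^{-1/6}t^{-1/3})$. These bounds sum to $O(t^{-5/18})$. \ \ $\Box$

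\medskip
The next lemma expresses that waves near the inflection points cannot by themselves excite the rest of the band.
\begin{lemma}\label{Lodd}
We have $Q_\lambda N(u)=Q_\lambda[N(u)-N(P_{\lambda/8}u)]$, and for $\tau\neq0$
\begin{equation}\label{QN}
\|e^{i\tau A}Q_\lambda N(u)\|_\infty\lesssim\e^2(\lambda|\tau|)^{-1/2}\|Q_{\lambda/8}u\|_\infty .
\end{equation}
\end{lemma}
\noindent{\bf Proof:} If $k_1,k_2,k_3$ each lie within $\lambda/4$ of an odd multiple of $\pi/2$, then $k_1-k_2+k_3$ lies within $3\lambda/4$ of one. Hence $Q_\lambda N(P_{\lambda/8}u)=0$. Every term of $N(u)-N(P_{\lambda/8}u)$ contains a factor $Q_{\lambda/8}u$ or its conjugate. We estimate that factor in $l^\infty$ and the other two in $l^2$, and use \eqref{disp}. \ \ $\Box$

\section{Long-time dispersive estimates for the two lattices}\label{S3}
The estimates of this section hold on time intervals $I\subset[0,\infty)$ in any position. They can thus be added up over arbitrarily long times.

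\begin{proposition}\label{Pstr}
For both lattices, and for $0<\lambda\le1/2$,
\begin{align}
\|u\|_{L^6(I)l^\infty}&\lesssim\e&&\text{if }|I|\le\e^{-3},\label{S6b}\\
\|Q_\lambda u\|_{L^4(I)l^\infty}&\lesssim\lambda^{-1/4}\e&&\text{if }|I|\le\lambda\e^{-4}.\label{S4b}
\end{align}
\end{proposition}
\noindent{\bf Proof:} By subdivision it is enough to treat intervals that are shorter by a small constant factor $c$. We use Duhamel's formula from the left endpoint of $I$. Lemma \ref{Llin}, \eqref{Nb} and Young's inequality in time give
\[
\|u\|_{L^6(I)l^\infty}\le C\e+C\e^2|I|^{2/3}\|u\|_{L^6(I)l^\infty},
\]
which proves \eqref{S6b}. Next, define the finite quantity
\[
a(\lambda)=\sup_{|I|\le c\lambda\e^{-4}}\lambda^{1/4}\e^{-1}\|Q_\lambda u\|_{L^4(I)l^\infty}.
\]
If $\lambda\le\e$, then $|I|\le\e^{-3}$, and \eqref{S6b} yields $a(\lambda)\lesssim\lambda^{1/4}|I|^{1/12}\le1$. For any $\lambda$, \eqref{str} and \eqref{QN} give
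\[
\|Q_\lambda u\|_{L^4(I)l^\infty}\le C\lambda^{-1/4}\e+C\e^2(|I|/\lambda)^{1/2}\|Q_{\lambda/8}u\|_{L^4(I)l^\infty}.
\]
Cutting $I$ into eight pieces in the last term, we find $a(\lambda)\le C+Cc^{1/2}a(\lambda/8)$. Choose $c$ with $Cc^{1/2}\le1/2$ and iterate until the scale is below $\e$. This gives $a(\lambda)\lesssim1$. \ \ $\Box$

\medskip
Theorem \ref{T2} needs one more estimate for the DNLS. Waves at an inflection point are the fastest ones in their direction, so they meet the others only briefly. Fix an interval $I$ with $|I|\le\e^{-4}$. For a constant $K\ge10$ and $\lambda\le\lambda_0:=1/(10K)$, define
\begin{align*}
X(\lambda)&=\sup_{a_1,a_2,a_3\in\mathbb Z}\int_I\sum_n|(Q_\lambda\phi)_n|\,|\phi_{n+a_1}|\,|\phi_{n+a_2}|\,|\phi_{n+a_3}|\,dt,\\
Y(\lambda)&=\max_\pm\ \sup_{a\in\mathbb Z}\int_I\sum_n|(P_\lambda^\pm\phi)_n|^2\,\big|\big((1-P^\pm_{K\lambda})\phi\big)_{n+a}\big|^2dt .
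\end{align*}
Because of the suprema over shifts, applying to any factor a multiplier with kernel bounded in $l^1$ costs only a constant. We use this without further comment.

\begin{proposition}\label{Pmor}
There is an absolute constant $K$ such that, for $\e^{2/3}\le\lambda\le\lambda_0$,
\begin{equation}\label{XY}
X(\lambda)\lesssim\e^2\lambda^{-1},\qquad Y(\lambda)\lesssim\e^4\lambda^{-3}.
\end{equation}
\end{proposition}
\noindent{\bf Proof:} We first show that, whenever $\lambda/\e$ is large enough,
\begin{equation}\label{mor}
Y(\lambda)\lesssim\e^2\lambda^{-2}\big(\e^2+X(\lambda/8)\big).
\end{equation}
By the reflection $n\to-n$ it suffices to consider the sign $+$. Let $f=P_\lambda^+\phi$, and let $g$ be any translate of $(1-P_{K\lambda}^+)\phi$. If $\dot v=iAv+iF$, then
\[
\frac{d}{dt}|v_n|^2=J_{n-1}-J_n-2\,\mathrm{Im}(\overline{v_n}F_n),\qquad
J_n=2\,\mathrm{Im}(\overline{v_n}v_{n+1})=|v_n|^2+|v_{n+1}|^2-|\partial v_n|^2,
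\]
where $\partial v_n=v_{n+1}-iv_n$. Denote by $S^f$ and $S^g$ the source terms $2\,\mathrm{Im}(\overline vF)$ for $v=f$ and $v=g$. Put $w(n)=\lambda/(1+\lambda^2n^2)$ and $\kappa(n)=\sum_{j<n}w(j)\lesssim1$, and define
\[
M=\sum_{n,m}\kappa(n-m)|f_n|^2|g_m|^2,\qquad B=\sum_{n,m}w(n-m)|f_n|^2|g_m|^2 .
\]
After summation by parts, the contributions of $|v_n|^2+|v_{n+1}|^2$ to the two currents cancel exactly, and
\begin{equation}\label{Mdot}
\dot M=\sum_{n,m}w(n-m-1)|f_n|^2|\partial g_m|^2-\sum_{n,m}w(n-m)|\partial f_n|^2|g_m|^2+O\big(\e^2(\|S^f\|_1+\|S^g\|_1)\big).
\end{equation}

The weights $W=w*|f|^2$ and $W=w*|g|^2$ satisfy $W(n+j)\le2(1+\lambda|j|)^2W(n)$. Hence a multiplier $b(D)$ has norm at most $\sqrt2\sum_j|\hat b_j|(1+\lambda|j|)$ on $l^2(W)$. We have $\partial f=\partial P^+_{2\lambda}f$, and for $\partial P_{2\lambda}^+$ this sum is $O(\lambda)$. We also have $g=b(D)\partial g$, where
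\[
b(k)=\Big[1-\theta\Big(\frac{2(k-\pi/2)}{K\lambda}\Big)\Big]\frac{1}{e^{ik}-i}.
\]
A dyadic decomposition in $|k-\pi/2|$ shows that for $b$ the sum is $O(1/(K\lambda))$. Both constants are absolute. The first two terms of \eqref{Mdot} are therefore at least $(cK^2-C)\lambda^2B$ with absolute $c,C>0$, and we fix $K$ so that this is at least $\lambda^2B$. Moreover $|f|^2\lesssim w*|f|^2$, since $f=P_{2\lambda}^+f$ and the kernel of $P^+_{2\lambda}$ is $O(w)$. Thus $\sum_n|f_n|^2|g_n|^2\lesssim B$.

To bound the sources, substitute $\phi=v^++v^-+Q_{\lambda/8}\phi$, where $v^\pm=P^\pm_{\lambda/8}\phi$. The terms containing $Q_{\lambda/8}\phi$ contribute $O(X(\lambda/8))$ after integration over $I$. The remaining cubic term $|v^++v^-|^2(v^++v^-)$ is the sum of the two expressions
\[
(|v^\pm|^2+2|v^\mp|^2)v^\pm+(v^\mp)^2\overline{v^\pm},
\]
whose spectra lie within $3\lambda/4$ of $\pm\pi/2$, respectively. The one with the upper sign enters $S^f$ and is multiplied by $\overline{v^+}$. The other enters $S^g$ and is multiplied by $\overline{v^-}$. The self-interactions are real and drop out, leaving $O(|v^+|^2|v^-|^2)$, whose integral is $O(Y(\lambda))$. Since $M\lesssim\e^4$, integration of \eqref{Mdot} gives
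\[
\lambda^2Y(\lambda)\lesssim\e^4+\e^2\big(X(\lambda/8)+Y(\lambda)\big),
\]
and \eqref{mor} follows.

Next, Proposition \ref{Pstr} and H\"older's inequality on subintervals give
\[
\int_I\|\phi\|_\infty^2\,dt\lesssim\e^{-1},\qquad\int_I\|Q_\lambda\phi\|_\infty^2\,dt\lesssim\lambda^{-1}.
\]
These imply the preliminary bound $X(\lambda)\lesssim\e^{3/2}\lambda^{-1/2}$, and then \eqref{mor} gives $Y(\lambda)\lesssim\e^{7/2}\lambda^{-5/2}$. To improve $X$, let $\lambda'=\lambda/(2K)$ and split the factor $\phi_{n+a_1}$ by $1=P^+_{\lambda'}+P^-_{\lambda'}+Q_{\lambda'}$. As $Q_\lambda=Q_\lambda(1-P^\pm_{K\lambda'})$, the Cauchy-Schwarz inequality gives
\[
X(\lambda)\lesssim Y(\lambda')^{1/2}\Big(\int_I\|\phi\|_4^4\,dt\Big)^{1/2}+\e^2\int_I\|Q_\lambda\phi\|_\infty\|Q_{\lambda'}\phi\|_\infty\,dt
\lesssim\e^{9/4}\lambda^{-5/4}+\e^2\lambda^{-1}\lesssim\e^2\lambda^{-1}.
\]
Inserting this into \eqref{mor} proves the bound for $Y$. All the scales used are fixed multiples of $\lambda\ge\e^{2/3}$, so \eqref{mor} applies to each of them. \ \ $\Box$

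\section{Proofs of the closeness results}\label{S4}
\noindent{\bf Proof of Theorem \ref{T1}:} Set
\[
\mathcal D(t)=e^{-itA}u(t)-u(0)=i\int_0^te^{-isA}N(u(s))\,ds .
\]
Then $y(t)$ is the difference of the terms $e^{itA}\mathcal D(t)$ for the two lattices, up to a term of $l^2$ norm at most $C_0\e^3$. For $t\le\e^{-3}$, \eqref{Nb} and \eqref{S6b} give
\begin{equation}\label{D2}
\|\mathcal D(t)\|_2\lesssim\e\int_0^t\|u\|_\infty^2\,ds\lesssim\e^3t^{2/3}.
\end{equation}
For larger $t$ the same bound follows from $\|\mathcal D(t)\|_2\lesssim\e$. This proves \eqref{b2}.

For \eqref{binf} we show that
\begin{equation}\label{Dinf}
\|e^{it_0A}\mathcal D(t)\|_\infty\lesssim\min\{\e^3t^{1/2},\e^2t^{1/6}\},\qquad0\le t_0\le t .
\end{equation}
If $t\le\e^{-3}$, the first entry is the smaller one. By \eqref{disp}, \eqref{Nb} and \eqref{S6b}, the left side is
\[
\lesssim\e^2\int_0^t|t_0-s|^{-1/3}\|u(s)\|_\infty\,ds\lesssim\e^3t^{1/2}.
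\]
If $t\ge\e^{-3}$, let $\lambda=\e^2t^{1/3}$. We may assume $\lambda\le1/2$, since otherwise \eqref{Dinf} follows from \eqref{mass}. Near the inflection points we use only the conservation of power:
\[
\|P_\lambda e^{it_0A}\mathcal D(t)\|_\infty\lesssim\lambda^{1/2}\e=\e^2t^{1/6}.
\]
For the rest, put $\tau=\lambda\e^{-4}\le t$, and divide $[0,t]$ into the sets $j\tau\le|s-t_0|<(j+1)\tau$. On the $j$-th set, $|t_0-s|^{-1/2}$ has $L^{4/3}$ norm $O(\tau^{1/4}\la j\ra^{-1/2})$. Hence \eqref{QN} and \eqref{S4b} give
\[
\|Q_\lambda e^{it_0A}\mathcal D(t)\|_\infty\lesssim\e^2\lambda^{-1/2}\sum_{0\le j\le t/\tau}\tau^{1/4}\la j\ra^{-1/2}\lambda^{-1/4}\e
\lesssim\frac{\e^4t^{1/2}}{\lambda}=\e^2t^{1/6}.
\]
This proves \eqref{Dinf}, and $t_0=t$ gives \eqref{binf}.

For \eqref{b1}, let $z=e^{itA}\phi(0)$, $r=u-z$ and $S(t)=\|r\|_{L^\infty(0,t)l^2}+\|r\|_{L^6(0,t)l^\infty}$. By \eqref{disp}, $\|z(s)\|_6^3\lesssim\e^3\la s\ra^{-5/6}$. Duhamel's formula, Minkowski's inequality and \eqref{str} give
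\[
S(t)\lesssim\e^3+\int_0^t\big(\|z\|_6^3+\|r\|_\infty^2\|r\|_2\big)ds\lesssim\e^3\la t\ra^{1/6}+t^{2/3}S(t)^3 .
\]
As long as $\e^6\la t\ra$ is small, a continuity argument yields $S(t)\lesssim\e^3\la t\ra^{1/6}$ for both lattices. \ \ $\Box$

\medskip
\noindent{\bf Proof of Corollary \ref{Cor}:} Let $v=\e^{-1}e^{-itA}u(t)$. By \eqref{Dinf} with $t_0=0$, we have $\|v-u_0\|_\infty\to0$ uniformly for $t\le T_\e$. By \eqref{mass},
\[
\|v-u_0\|_2^2=2\,\mathrm{Re}\,(u_0-v,u_0)+O(\e^2).
\]
Since $v$ is bounded in $l^2$ and $u_0$ can be approximated by finitely supported sequences, the right side tends to $0$ uniformly. This holds for both lattices, and the claim follows. \ \ $\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{T2}:} Fix $t>0$ and define $\lambda\geq\e^{1/2}$ by $\lambda^4=\e^2+\e^6t$, so that
\begin{equation}\label{lam}
\e^4(1+\e^4t)=\lambda^4\e^2 .
\end{equation}
We may assume $\lambda\le\lambda_0$. Write $\chi(x)=\int e^{i\zeta x}d\nu(\zeta)$, where all moments of $|\nu|$ are finite. It suffices to treat $\chi(x)=e^{i\zeta x}$ with constants that grow at most polynomially in $\zeta$. The implicit constants below have this property.

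\smallskip
{\em Step 1: Removing the linear transport.} Let $\eta=\zeta/t$ and $\Xi(k)=\omega(k)-\omega(k+\eta)$. For $0\le s\le t$, set
\[
h_s=h\,e^{i(t-s)\Xi},\qquad\mathcal H(s)=\big(e^{i\eta n}h_s(D)u(s),u(s)\big).
\]
Then $\mathcal H(t)=\mathcal W_t[u]$, and the values of $\mathcal H(0)$ for the two lattices differ by $O(\e^4)$. So it is enough to prove, for each lattice, that
\begin{equation}\label{goal}
|\mathcal H(t)-\mathcal H(0)|\lesssim\lambda\e^2 .
\end{equation}
The linear part of \eqref{eq} contributes $i(e^{i\eta n}(\Xi h_s)(D)u,u)$ to $\dot{\mathcal H}$, and this is cancelled by $\partial_sh_s$. Hence $|\dot{\mathcal H}|\lesssim\e^4$. If $|\eta|>\lambda$, then $t\lesssim1/\lambda$, and \eqref{goal} follows from $\e^4/\lambda\le\lambda\e^2$. We assume from now on that $|\eta|\le\lambda$.

The functions $h_s$ and $t\partial_sh_s$ are bounded in every $C^m$ norm. We flatten $h_s$ at the inflection points:
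\[
H_s(k)=h_s(k)+\sum_\pm\theta\Big(\frac{k\mp\pi/2}{3K\lambda}\Big)\big[h_s(\pm\pi/2)-h_s(k)\big].
\]
Then $H_s$ is constant on each of the arcs $|k\mp\pi/2|\le3K\lambda$. Moreover $|H_s-h_s|\lesssim\lambda$ and $|\partial_sH_s+i\Xi H_s|\lesssim\lambda/t$. The Fourier coefficients of $H_s$ and $t\partial_sH_s$ are bounded, uniformly in $s$, by $b_j\lesssim\la j\ra^{-4}+\lambda^2\la\lambda j\ra^{-4}$. In particular,
\begin{equation}\label{bj}
\sum_j\la j\ra b_j\lesssim1,\qquad\sum_j\la j\ra^2b_j\lesssim\lambda^{-1}.
\end{equation}
Replacing $h_s$ by $H=H_s$ in $\mathcal H$, we obtain
\begin{equation}\label{red}
\mathcal H(t)-\mathcal H(0)=\int_0^t\mathcal N\,ds+O(\lambda\e^2),\qquad
\mathcal N=i\big(e^{i\eta n}H(D)N(u),u\big)-i\big(e^{i\eta n}H(D)u,N(u)\big).
\end{equation}

\smallskip
{\em Step 2: The flux as a quartic form.} We consider finite sums $F$ of tensor products $(v\otimes v')(n,n')=v_nv'_{n'}$ of $l^2$ sequences. Define
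\[
\|F\|_*=\sup_a\sum_n|F(n,n+a)|,\qquad F^\eta(n,n')=e^{i\eta(n+n')/2}F(n,n'),
\]
so that $\|v\otimes v'\|_*\le\|v\|_2\|v'\|_2$. Let $x_m=e^{ik_m}$. For a symbol $\sigma=\sum_a\sigma_ax_1^{a_1}x_2^{-a_2}x_3^{a_3}x_4^{-a_4}$ with $|\sigma|_1:=\sum_a|\sigma_a|<\infty$, put
\begin{align*}
\Lambda(\sigma;F,G)&=\sum_a\sigma_a\sum_nF(n+a_1,n+a_3)\,\overline{G(n+a_2,n+a_4)}\\
&=\frac1{(2\pi)^3}\int_{x_1x_3=x_2x_4}\sigma\,\hat F(k_1,k_3)\,\overline{\hat G(k_2,k_4)} .
\end{align*}
Only the values of $\sigma$ on the set $Z:=x_1x_3=x_2x_4$ matter, and all identities between symbols are understood on this set. Write $H_m=H(k_m)$, $\omega_m=\omega(k_m)$, and
\[
\Delta=H_1+H_3-H_2-H_4,\qquad\Phi=\omega_1+\omega_3-\omega_2-\omega_4 .
\]
Let $U=u\otimes u$, and expand $H(D)$ in shifts in \eqref{red}. In the term with shift $j$, moving the factor $e^{i\eta n}$ onto the two unconjugated copies of $u$ costs $O(|\eta|\la j\ra b_j\e^4)$. Symmetrising in $k_1,k_3$ and in $k_2,k_4$ then gives
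\begin{equation}\label{flux}
\mathcal N=-\frac i2\Lambda(\sigma;U^\eta,U)+O(\e^4/t),\qquad
\sigma=\begin{cases}\gamma\Delta&\text{(DNLS)},\\[2pt]
\frac\mu2\big[(\omega_1+\omega_3)\Delta-(H_1+H_3)\Phi\big]&\text{(AL)}.\end{cases}
\end{equation}
We have the factorisations
\[
\Phi=(1+Z^{-1})(x_1+x_3-x_2-x_4),\qquad x_1^j+x_3^j-x_2^j-x_4^j=-x_2^{-j}(x_1^j-x_2^j)(x_3^j-x_2^j).
\]
Dividing the second identity by its case $j=1$, we find
\begin{equation}\label{div}
(1+Z)\Delta=q\Phi,\qquad q=Z\sum_j\hat H_j\,x_2^{1-j}\,\frac{x_1^j-x_2^j}{x_1-x_2}\,\frac{x_3^j-x_2^j}{x_3-x_2}.
\end{equation}
The product of the two fractions is a sum of $j^2$ monomials. By \eqref{bj}, the coefficients of $q$ and $t\partial_sq$ are therefore dominated by a family that is independent of $s$ and has sum $O(\lambda^{-1})$. The factor $1+Z$ vanishes on the resonance $k_1+k_3=\pi$.

\smallskip
{\em Step 3: The AL.} Since $\omega_1+\omega_3=(1+Z)Z^{-1}(x_1+x_3)$, the AL nonlinearity supplies this factor. Thus $\sigma=p\Phi$ with $p=\frac\mu2[Z^{-1}(x_1+x_3)q-H_1-H_3]$. Differentiating along \eqref{eq} gives
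\[
\frac d{ds}\Lambda(p;U^\eta,U)=i\Lambda(\sigma;U^\eta,U)+O\big(\lambda^{-1}(\|\psi\|_6^6+\e^4/t)\big),
\]
where the last term accounts for $\partial_sp$ and for the commutator of $A$ with $e^{i\eta n/2}$. We have $|\Lambda(p;U^\eta,U)|\lesssim\lambda^{-1}\e^4$. By \eqref{S6b},
\[
\int_0^t\|\psi\|_6^6\,ds\lesssim\e^2\int_0^t\|\psi\|_\infty^4\,ds\lesssim\e^5(1+\e^3t).
\]
In view of \eqref{lam}, $|\int_0^t\mathcal N\,ds|\lesssim\lambda^3\e^2$, which proves \eqref{goal} for the AL.

\smallskip
{\em Step 4: The DNLS, normal form.} Here we invert $1+Z$ by an alternating sum,
\[
\widetilde\Lambda(q;F,G)=\sum_{r\ge0}(-1)^r\Lambda(Z^rq;F,G).
\]
The factor $Z^r$ translates $F$ by $r$ along the diagonal. Hence the series converges absolutely, and
\begin{equation}\label{tl}
|\widetilde\Lambda(q;F,G)|\le|q|_1\|F\|_*\|G\|_* .
\end{equation}
By \eqref{div} and telescoping, $\widetilde\Lambda(q\Phi;F,G)=\Lambda(\Delta;F,G)$. We apply this after removing the pairs in which both waves are near an inflection point. Let $f=P_\lambda\phi$, $E=f\otimes f$ and $F=U-E$. Then $\dot F=i(A\otimes1+1\otimes A)F+iR$, where, with $N=N(\phi)$,
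\[
R=N\otimes Q_\lambda\phi+Q_\lambda N\otimes f+Q_\lambda\phi\otimes N+f\otimes Q_\lambda N .
\]
By Lemma \ref{Lodd}, every term of $R$ contains a factor $Q_\lambda\phi$ or $Q_{\lambda/8}\phi$. Summing the bound for $X$ in \eqref{XY} over intervals of length $\e^{-4}$, we obtain
\begin{equation}\label{Rb}
\sup_a\int_0^t\sum_n|R(n,n+a)|\,ds\lesssim\e^2\lambda^{-1}(1+\e^4t).
\end{equation}
Now
\[
\frac d{ds}\widetilde\Lambda(q;F^\eta,F)=i\Lambda(\Delta;F^\eta,F)+i\widetilde\Lambda(q;R^\eta,F)-i\widetilde\Lambda(q;F^\eta,R)+O(\lambda^{-1}\e^4/t).
\]
We integrate in $s$ and estimate the two terms with $R$ coefficient by coefficient, using \eqref{Rb} and $\|F\|_*\lesssim\e^2$. Together with \eqref{tl} and \eqref{lam}, this gives
\begin{equation}\label{st4}
\Big|\int_0^t\Lambda(\Delta;F^\eta,F)\,ds\Big|\lesssim\lambda^{-2}\e^4(1+\e^4t)=\lambda^2\e^2 .
\end{equation}

\smallskip
{\em Step 5: The DNLS, remaining terms.} We are left with
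\[
\Lambda(\Delta;U^\eta,U)-\Lambda(\Delta;F^\eta,F)=\Lambda(\Delta;E^\eta,U)+\Lambda(\Delta;U^\eta,E)-\Lambda(\Delta;E^\eta,E).
\]
In each term, expand one copy of $E$ as the sum of $P_\lambda^\iota\phi\otimes P_\lambda^{\iota'}\phi$ over the signs $\iota,\iota'$. Suppose that this is the first argument; the other case is symmetric. As $|\eta|\le\lambda$, the wave numbers $k_1$ and $k_3$ lie within $5\lambda/2$ of $\iota\pi/2$ and $\iota'\pi/2$.

If $k_2$ lies within $(2K+1)\lambda$ of $\iota\pi/2$, then $k_4=k_1+k_3-k_2$ lies within $3K\lambda$ of $\iota'\pi/2$. In that case $H_1=H_2$ and $H_3=H_4$, so $\Delta=0$. The same is true if $k_4$ lies within $(2K+1)\lambda$ of $\iota'\pi/2$. We may therefore apply $1-P^\iota_{K\lambda}$ and $1-P^{\iota'}_{K\lambda}$ to the two factors of the other argument without changing the form.

Pair the factor $k_1$ with $k_2$, and $k_3$ with $k_4$. By the Cauchy-Schwarz inequality and \eqref{bj}, the integral of each term over an interval of length $\e^{-4}$ is $O(Y(\lambda))$. By \eqref{XY} and \eqref{lam}, the total over $[0,t]$ is
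\[
\lesssim\lambda^{-3}\e^4(1+\e^4t)=\lambda\e^2 .
\]
With \eqref{red}, \eqref{flux} and \eqref{st4}, this proves \eqref{goal} for the DNLS. \ \ $\Box$

\section{Remarks on higher dimensional lattices and the saturable nonlinearity}\label{S5}
\paragraph{Higher dimensional lattices.} On $\mathbb Z^d$, let $(Au)_n$ be the sum of $u$ over the $2d$ nearest neighbours of $n$. Up to a common phase factor, \eqref{eq} then gives the cubic $d$-dimensional lattices considered in \cite{HKC}. The conservation laws of Section \ref{S2} still hold, and so do global existence, \eqref{mass} and \eqref{Nb}.

\begin{theorem}\label{T3}
Assume \eqref{H} on $\mathbb Z^d$. If $d=2$, then for all $t\ge0$
\begin{equation}\label{d2}
\|y(t)\|_2\lesssim\e^3\la t\ra^{1/3},\qquad\|y(t)\|_\infty\lesssim\e^3\ln(2/\e)\sqrt{\ln(2+t)},
\end{equation}
and Corollary \ref{Cor} holds whenever $\ln(2+T_\e)=o(\e^{-4}/\ln^2\e)$. If $d\ge3$, then $\|y(t)\|_2\lesssim\e^3$ for all $t\geq0$.
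\end{theorem}
\noindent{\bf Proof:} The kernel of $e^{itA}$ is a product of one-dimensional kernels, so it is $O(\la t\ra^{-d/3})$. For $d\ge3$ we use the standard small-data argument, as in \cite{SK}. The flow maps $l^{4/3}$ to $l^4$ with norm $O(|t|^{-1/2})$, so the Strichartz estimates in $L^4l^4$ hold. They give $\|u\|_{L^4l^4}\lesssim\e+\|u\|_{L^4l^4}^3$. By continuity $\|u\|_{L^4l^4}\lesssim\e$, and then $\|\mathcal D(t)\|_2\lesssim\|N(u)\|_{L^{4/3}l^{4/3}}\lesssim\e^3$.

Let $d=2$. The proof of \eqref{S6b}, with the decay $|t|^{-2/3}$, gives $\|u\|_{L^3(I)l^\infty}\lesssim\e$ for $|I|\le\tau:=\e^{-6}$. The $l^2$ bound follows as in \eqref{D2}. For the $l^\infty$ bound, let $0\le t_0\le t$ and split the integral defining $e^{it_0A}\mathcal D(t)$. The part with $|s-t_0|\le\tau$ has $l^\infty$ norm
\[
\lesssim\e^2\int_{|s-t_0|\le\tau}\la t_0-s\ra^{-2/3}\|u\|_\infty\,ds\lesssim\e^3\ln^{2/3}(2/\e).
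\]
Call the other part $\mathcal D'$. It consists of at most two increments of $e^{i(t_0-s)A}u(s)$, so $\|\mathcal D'\|_2\lesssim\e$.

Let $\Pi_0=Q_{1/2}$ and $\Pi_j=P_{2^{-j}}-P_{2^{-j-1}}$ for $j\ge1$. Put $\Pi=\Pi_j\otimes\Pi_{j'}$ and $m=j+j'$. The symbol of $\Pi$ is supported in a set of measure $O(2^{-m})$, and the kernel of $e^{isA}\Pi$ is $O(2^{m/2}|s|^{-1})$. On each interval of length $\tau$ we have $\int\|u\|_\infty\,ds\lesssim\e^3\tau$. Hence, with $L=\ln(2+t)$,
\[
\|\Pi\mathcal D'\|_\infty\lesssim\min\{2^{-m/2}\e,\ 2^{m/2}\e^5L\}.
\]
There are $m+1$ pairs $(j,j')$ for each $m$, and the two entries balance at $2^{-m}=\e^4L$. Summation gives $\|\mathcal D'\|_\infty\lesssim\e^3L^{1/2}\ln(2/\e)$. The choice $t_0=t$ proves \eqref{d2}, and $t_0=0$ is what the proof of Corollary \ref{Cor} requires. \ \ $\Box$

\paragraph{Saturable nonlinearity.} Theorems \ref{T1} and \ref{T3} and Corollary \ref{Cor} remain valid if the DNLS nonlinearity is replaced by $\gamma|\phi|^2\phi/(1+\rho|\phi|^2)$, with $\rho>0$ fixed. The power is still conserved and \eqref{Nb} still holds. The only step that uses more than the size of $N$ is \eqref{QN}. There, the quintic remainder adds $\|\phi\|_\infty^3$ to $\|Q_{\lambda/8}\phi\|_\infty$. By \eqref{mass} and \eqref{S6b}, this extra term has $L^4(I)$ norm $O(\e^{11/4})$ for $|I|\le\e^{-4}$. This is smaller than the right side of \eqref{S4b}, so the proofs are unchanged.

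\section{An example: Sharpness of the growth rates}\label{S6}
The lower bounds come from a wave packet at an inflection point, where the AL nonlinearity is negligible and the DNLS nonlinearity is not. Packets of this type are the usual obstruction to Strichartz estimates on lattices \cite{IZ}.

\begin{proposition}\label{Popt}
Let $d=1$. There are $c,t_*>0$, depending only on $\gamma$ and $\mu$, with the following properties.

(i) If $t_*\le t\le c\e^{-3}$, there are data $\phi(0)=\psi(0)$ with $\|\phi(0)\|_2\le\e$ such that
\[
\|y(t)\|_2\ge c\e^3t^{2/3},\qquad\|y(t)\|_\infty\ge c\e^3t^{1/2}.
\]

(ii) If $t_*\le t\le c\e^{-6}$, there are data $\phi(0)=\psi(0)$ with $\|\phi(0)\|_1\le\e$ such that $\|y(t)\|_2\ge c\e^3t^{1/6}$.
\end{proposition}
\noindent{\bf Proof:} Let $\delta=t^{-1/3}$, and let $b>0$ be such that $b^2t^{2/3}$ is small. Take the common datum $u_0$ with
\[
\hat u_0(\pi/2+\xi)=b\,\delta^{-1/2}\theta(4\xi/\delta),
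\]
so that $\|u_0\|_2\le b$. The linear solution $z(s)=e^{isA}u_0$ is
\[
z_n(s)=\frac{i^nb}{2\pi\delta^{1/2}}\int\theta(4\xi/\delta)\,e^{i(n-2s)\xi+2is(\xi-\sin\xi)}\,d\xi .
\]
For $0\le s\le t$ we have $s\delta^3\le1$, and two integrations by parts give $|z_n(s)|\lesssim b\delta^{1/2}\la\delta(n-2s)\ra^{-2}$. If $|n-2s|\le1/\delta$, the phase is less than $1$ in modulus on the support of the integrand, so $|z_n(s)|\gtrsim b\delta^{1/2}$. Also $\|Az\|_2\le\delta b$. Therefore
\[
\|z\|_1\lesssim b\delta^{-1/2},\qquad\|z\|_4^4\gtrsim b^4\delta,\qquad|(|z|^2Az,z)|\lesssim b^4\delta^2 .
\]
We apply \eqref{S6b} and \eqref{D2} with $b$ in place of $\e$. For each lattice they give
\[
\int_0^t\big|(N(u)-N(z),z)\big|\,ds\lesssim b\int_0^t\|z\|_\infty(\|u\|_\infty+\|z\|_\infty)\|u-z\|_2\,ds\lesssim b^6t^{4/3}.
\]
Duhamel's formula now yields
\[
(y(t),z(t))=i\int_0^t\big[\gamma\|z\|_4^4-\mu(|z|^2Az,z)\big]ds+O(b^6t^{4/3}).
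\]
If $t$ is large and $b^2t^{2/3}$ is small, the modulus of this expression is $\gtrsim b^4t^{2/3}$. Dividing by $\|z(t)\|_2$ and by $\|z(t)\|_1$, we get
\[
\|y(t)\|_2\gtrsim b^3t^{2/3},\qquad\|y(t)\|_\infty\gtrsim b^3t^{1/2}.
\]
For (i), take $b=\e$. For (ii), take $b$ to be a small multiple of $\e t^{-1/6}$, so that $\|u_0\|_1\le\e$. \ \ $\Box$

\medskip
On $\mathbb Z^2$, take the product of two such packets, normalised to have $l^2$ norm of order $\e$. Then $\|z\|_4^4\gtrsim\e^4\delta^2$ and $\|z\|_1\lesssim\e/\delta$, and the error term is $O(\e^6t^{2/3})$. The same computation gives $\|y(t)\|_2\gtrsim\e^3t^{1/3}$ and $\|y(t)\|_\infty\gtrsim\e^3$ for $t_*\le t\le c\e^{-6}$. So the first bound in \eqref{d2} is sharp, and the second is sharp up to the logarithms.

\section{Conclusions}\label{S7}
Under the hypotheses of \cite{HKC}, the $l^2$ distance between the AL and DNLS solutions grows at the sharp rate $\e^3t^{2/3}$, and the inflection points of the dispersion relation are responsible for this rate. Closeness survives the resulting breakdown at $t\sim\e^{-3}$. For $t\ll\e^{-6}$ it holds in $l^\infty$, for the power spectra and the ballistic intensity profiles, and in $l^2$ for each fixed initial profile. In two dimensions, closeness in $l^\infty$ lasts for exponentially long times.

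We have not shown that the time $\e^{-6}$ is optimal in one dimension, and we do not expect the exponent $1/4$ in \eqref{bW} to be sharp. There is a heuristic reason to expect new DNLS dynamics on that time scale. Packets at $k$ and $\pi-k$ travel together and have opposite effective masses, so they can accelerate each other, as in the optical diametric drive \cite{Wim}. For packets of power $\e^2$ and width $\e^{-2}$, this acceleration would be of order $\e^6$. Whether the mechanism actually separates the two lattices remains open.

\begin{thebibliography}{99}
\bibitem{Kev} P. G. Kevrekidis, {\it The Discrete Nonlinear Schr\"odinger Equation} (Springer, Berlin, 2009).
\bibitem{AL} M. J. Ablowitz and J. F. Ladik, {\em Nonlinear differential-difference equations and Fourier analysis}, J. Math. Phys. {\bf 17} (1976), 1011--1018.
\bibitem{HKC} D. Hennig, N. I. Karachalios and J. Cuevas-Maraver, {\em The closeness of the Ablowitz-Ladik lattice to the Discrete Nonlinear Schr\"odinger equation}, J. Differential Equations {\bf 316} (2022), 346--363; arXiv:2102.05332.
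\bibitem{HKC2} D. Hennig, N. I. Karachalios and J. Cuevas-Maraver, {\em The closeness of localised structures between the Ablowitz-Ladik lattice and Discrete Nonlinear Schr\"odinger equations II: Generalised AL and DNLS systems}, arXiv:2105.04202.
\bibitem{Lytle} M. L. Lytle et al., {\em On the proximity of Ablowitz-Ladik and discrete Nonlinear Schr\"odinger models: A theoretical and numerical study of Kuznetsov-Ma solutions}, arXiv:2412.10551.
\bibitem{HKMM} D. Hennig, N. I. Karachalios, D. Mantzavinos and D. Mitsotakis, {\em Discrete Nonlinear Schr\"odinger versus Ablowitz-Ladik: Existence and dynamics of generalized NLS-type lattices over a nonzero background}, Nonlinearity {\bf 39} (2026), 035024.
\bibitem{KOVW} R. Killip, Z. Ouyang, M. Visan and L. Wu, {\em Continuum limit for the Ablowitz-Ladik system}, arXiv:2206.02720.
\bibitem{Ouyang} Z. Ouyang, {\em Lattice approximations to NLS}, arXiv:2410.18949.
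\bibitem{BF} J. Bernier and E. Faou, {\em Existence and stability of traveling waves for discrete nonlinear Schr\"odinger equations over long times}, arXiv:1805.03578.
\bibitem{SK} A. Stefanov and P. G. Kevrekidis, {\em Asymptotic behaviour of small solutions for the discrete nonlinear Schr\"odinger and Klein-Gordon equations}, Nonlinearity {\bf 18} (2005), 1841--1857.
\bibitem{MP} A. Mielke and C. Patz, {\em Dispersive stability of infinite-dimensional Hamiltonian systems on lattices}, Appl. Anal. {\bf 89} (2010), 1493--1512.
\bibitem{IZ} L. I. Ignat and E. Zuazua, {\em Numerical dispersive schemes for the nonlinear Schr\"odinger equation}, SIAM J. Numer. Anal. {\bf 47} (2009), 1366--1390.
\bibitem{KT} H. Koch and D. Tataru, {\em A priori bounds for the 1D cubic NLS in negative Sobolev spaces}, Int. Math. Res. Not. (2007), rnm053.
\bibitem{Dod} B. Dodson, {\em Global well-posedness and scattering for the defocusing, $L^2$-critical nonlinear Schr\"odinger equation when $d\ge3$}, J. Amer. Math. Soc. {\bf 25} (2012), 429--463.
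\bibitem{Sh} J. Shatah, {\em Normal forms and quadratic nonlinear Klein-Gordon equations}, Comm. Pure Appl. Math. {\bf 38} (1985), 685--696.
\bibitem{PV} F. Planchon and L. Vega, {\em Bilinear virial identities and applications}, Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 42} (2009), 261--290.
\bibitem{IT} M. Ifrim and D. Tataru, {\em Long time solutions for 1D cubic dispersive equations, Part II: the focusing case}, arXiv:2210.17007.
\bibitem{Stein} E. M. Stein, {\it Harmonic Analysis} (Princeton Univ. Press, Princeton, 1993), Chapter VIII.
\bibitem{Wim} M. Wimmer et al., {\em Optical diametric drive acceleration through action-reaction symmetry breaking}, Nature Phys. {\bf 9} (2013), 780--784.
\end{thebibliography}
\end{document}
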